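\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\CB}{C_{\mathrm{BRW}}}

\title{A short proof of cutoff for Kac's walk on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain and Mizgerd showed that Kac's walk on $S^{n-1}$, started at a coordinate vector, has total variation cutoff at time $\CB\,n\log n$, where $\CB\approx3.8916$. We give a short, self-contained proof. The lower bound comes from one explicit test function, and the upper bound from one linear recursion and the chain rule for relative entropy. No branching process theory, permanent inequality or computer calculation is used.
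\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge3$, and let $\sigma$ be the uniform probability measure on the unit sphere $S^{n-1}\subset\R^n$. At each step, Kac's walk $(X_t)_{t\ge0}$ picks one of the $\binom n2$ coordinate planes uniformly and rotates the current point in that plane by an independent uniform angle. Write $P$ for the transition kernel, take $X_0=e_1$, and put
\[
 d_n(t):=\norm{P^t(e_1,\cdot)-\sigma}_{\TV}.
\]
Since $\sigma$ is stationary, $d_n$ is nonincreasing. We reprove the following theorem of Jain and Mizgerd \cite[Theorem~1.1]{JM}. The constant $\CB\approx3.8916$ is defined in \eqref{eq:constant}.

\begin{theorem}\label{thm:main}
Fix $c>0$. As $n\to\infty$,
\begin{align}
 d_n(\ceil{cn\log n})&\longrightarrow1 &&\text{if } c<\CB,\label{eq:lower}\\
 d_n(\ceil{cn\log n})&\longrightarrow0 &&\text{if } c>\CB.\label{eq:upper}
\end{align}
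\end{theorem}

\begin{remark}
We also recover the refinement of \eqref{eq:upper} noted in \cite{JM}, in the following explicit form. With $\gamma=1/(2\CB)$, for every $s\ge0$,
\begin{equation}\label{eq:window}
 \limsup_{n\to\infty}d_n(\ceil{\CB n\log n+sn})\le6e^{-\gamma s/2}.
\end{equation}
\end{remark}

\subsection{The cutoff constant}

Throughout, $U$ has the $\mathrm{Beta}(1/2,1/2)$ law, which is the law of the squared cosine of a uniform angle. For $p\ge0$ let
\[
 m(p):=\E[U^p+(1-U)^p]=2\,\E U^p=\frac{2\Gamma(p+1/2)}{\sqrt\pi\,\Gamma(p+1)},
\]
and define
\begin{equation}\label{eq:constant}
 \gamma:=\sup_{p>0}\frac{1-m(p)}p,\qquad \CB:=\frac1{2\gamma}.
\end{equation}
This is the constant of \cite{JM}, whose Appendix~C computes its decimal expansion. It is named after a branching random walk whose leftmost particle has speed $\gamma$. We use neither the decimal value nor this interpretation. The facts we need follow from the values $m(1)=1$, $m(2)=3/4$ and $m(3)=5/8$.

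\begin{lemma}\label{lem:constant}
The supremum in \eqref{eq:constant} is attained at some $p_*\in(2,3)$. Moreover, $\gamma>1/8$ and $\CB>2+4/p_*$.
\end{lemma}

\begin{proof}
The function $1-m(p)-p/8$ is strictly concave and vanishes at $2$ and $3$, so it is positive exactly on $(2,3)$. This gives the first two claims. Since $2\log(1/x)\le1/x-x$ on $(0,1]$,
\[
 -m'(2)=2\,\E[U^2\log(1/U)]\le\E[U-U^3]=\tfrac3{16}.
\]
The concave function $1-m$ lies below its tangent at $2$, so $\gamma p_*\le\frac14+\frac3{16}(p_*-2)=\frac1{16}(3p_*-2)$. Hence
\[
 \CB\ge\frac{8p_*}{3p_*-2}=2+\frac4{p_*}+\frac{2(p_*-2)^2}{p_*(3p_*-2)}>2+\frac4{p_*}.\qedhere
\]
\end{proof}

\subsection{Background and related work}

The walk originates in Kac's work on kinetic theory \cite{Kac}. After bounds by Diaconis and Saloff-Coste \cite{DSC} and by Jiang \cite{Jiang}, Pillai and Smith \cite{PS} proved that its total variation mixing time has order $n\log n$. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{JM}.

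Our upper bound keeps three ideas from \cite{JM}: to write the law of the walk as a mixture indexed by a random scale vector, to follow the $\ell^2$ and $\ell^{p_*}$ norms of the centered scale vector, and to use the exchangeability of its last $n-1$ coordinates. The scale vector is the hidden temperature process of De Masi, Ferrari and Gabrielli \cite{DFG}, in the generality given to it by Giardin\`a, Redig and van Tol \cite{GRT}. Its $\ell^2$ contraction is a dual form of the contraction estimate in \cite{PS}. Han and Niles-Weed \cite{HN} prove much more general bounds for exchangeable mixtures of product measures. The elementary bound needed here uses the chain rule in the manner of entropy estimates for finite exchangeable sequences; see \cite{Stam,BGK}.

The obstruction behind the lower bound, a few coordinates of abnormally large energy, was also identified in \cite{JM}. We detect it with a product functional of the type introduced by McKean \cite{McKean}; see \cite{BHK} for the analogue for fragmentations. Bounding the speed of a front by means of a subsolution is a classical method \cite{AW}. We apply these two tools to the $n$-particle chain itself.

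\subsection{Proof overview}

For the lower bound, we test the walk against $\prod_iF(e^{v\tau}X_i^2)$, where $\tau\approx2t/n$, $v>\gamma$, and $1-F$ is a smoothed indicator of $[1,\infty)$ with a wide Gaussian tail in $\log x$. Near each point, $1-F$ looks like a power $x^p$. Splitting of energy and the rescaling by $e^{v\tau}$ make such a power grow at rate $vp+m(p)-1$, and this is positive for \emph{every} $p\ge0$ precisely when $v>\gamma$. As a result the product is almost a supermartingale, and its mean stays small. Under $\sigma$, it is close to $1$ as long as $e^{v\tau}$ is polynomially smaller than $n$. This replaces the block coupling with a branching random walk and the use of Biggins's theorem \cite{Biggins} in \cite{JM}.

For the upper bound, we start the walk from a Gaussian multiple of $e_1$. Its law is then a mixture of centered Gaussians with random diagonal covariance $A_t$. Conservation of energy shows at once that the trace of this covariance is rarely small. For the centered vector $\xi_t$ we estimate the norm $\norm{\xi_t}_{p_*}$, not its $p_*$-th power as in \cite{JM}. The resulting recursion is linear, with an error term controlled by $\norm{\xi_t}_2$. This removes the fourth-moment recursion and the certified numerics of \cite{JM}, and recentering costs only a triangle inequality. Finally, revealing the coordinates one at a time shows that an exchangeable perturbation of the covariance that is small in $\ell^4$ is small in total variation. This replaces the use of the Carlen--Lieb--Loss permanent inequality \cite{CLL}.

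\subsection{Notation}

We write $\one=(1,\dots,1)$, $\norm{\cdot}_p$ for the $\ell^p$ norm, and $\log_-x=\max(0,-\log x)$. The vector $g=(g_1,\dots,g_n)$ is standard Gaussian and independent of everything else. For a random probability measure $\mu$, the mixture is denoted by $\E\mu$. The letter $C$ denotes a constant that may vary between occurrences and may depend on fixed parameters, but not on $n$ or on time.

We use the textbook properties of relative entropy $D(\cdot\Vert\cdot)$, for which see \cite{PW}: the chain rule, convexity, and the inequalities
\[
 2\norm{\mu-\nu}_{\TV}^2\le D(\mu\Vert\nu)\le\chi^2(\mu\Vert\nu):=\int\Big(\frac{d\mu}{d\nu}\Big)^2d\nu-1 .
\]

\section{Auxiliary processes}

\subsection{The energy chain}

This process is used only for the lower bound. Let $(N_\tau)_{\tau\ge0}$ be a Poisson process of rate $n/2$, independent of the walk, and let $Y_\tau$ be the vector of squared coordinates of $X_{N_\tau}$. Each coordinate pair is updated at rate $1/(n-1)$. An update places the two coordinates uniformly on their circle. Thus $Y$ is a Markov process on $\{y\in[0,1]^n:\sum_iy_i=1\}$, started at $e_1$, with generator
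\[
 \mathcal Lf(y)=\frac1{n-1}\sum_{i<j}\big(\E f(y^{ij})-f(y)\big).
\]
Here $y^{ij}$ is $y$ with $(y_i,y_j)$ replaced by $(U(y_i+y_j),(1-U)(y_i+y_j))$.

\subsection{A scale-vector representation}

The rule defining $P$ makes sense on all of $\R^n$. For $a\in[0,\infty)^n$, let $\nu_a$ be the law of $(\sqrt{a_1}\,g_1,\dots,\sqrt{a_n}\,g_n)$. Define a chain $(A_t)$ with $A_0=e_1$ as follows. At each step, draw a uniform pair of distinct indices $(I,J)$ and an independent copy $B$ of $U$, and replace both $A_{t,I}$ and $A_{t,J}$ by
\[
 BA_{t,I}+(1-B)A_{t,J}.
\]
Almost surely $A_t\ne0$, so we may set
\[
 R_t:=\sum_iA_{t,i},\qquad \xi_t:=A_t-\frac{R_t}n\one,\qquad u_t:=\frac{n\xi_t}{R_t}.
\]

\begin{proposition}\label{prop:rep}
For all $t\ge0$ and $r>0$,
\begin{align}
 d_n(t)&\le(1-2/n)^t+\norm{\E\nu_{\one+u_t}-\nu_\one}_{\TV},\label{eq:reduction}\\
 \PP(R_t\le r)&\le3\sqrt r.\label{eq:R}
\end{align}
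\end{proposition}

\begin{proof}
Apply an update in the $(i,j)$-plane to $(\sqrt{a_k}\,g_k)_k$. Write $(g_i,g_j)=\rho(\cos\phi,\sin\phi)$ and $B=\cos^2\phi$. After the rotation, the two coordinates form the vector
\[
 \sqrt{Ba_i+(1-B)a_j}\;\rho\,\omega,
\]
where $\omega$ is uniform on the unit circle and independent of $g$. The vector $\rho\omega$ is standard Gaussian in $\R^2$, and it is independent of $B$ and of the other $g_k$. So the new law is the average of $\nu_{a'}$, where $a'$ is the result of one step of the scale chain from $a$. By induction,
\begin{equation}\label{eq:rep}
 \nu_{e_1}P^t=\E\nu_{A_t}.
\end{equation}

The map $x\mapsto x/\norm x_2$ commutes with rotations. It sends $\nu_{e_1}$ to the uniform law on $\{\pm e_1\}$ and $\nu_\one$ to $\sigma$. It also sends $\nu_{A_t}$ and $\nu_{\one+u_t}$ to the same measure, since $\one+u_t$ is a multiple of $A_t$. Hence the last term of \eqref{eq:reduction} bounds the distance to $\sigma$ of the walk started uniformly on $\{\pm e_1\}$. The walks from $e_1$ and $-e_1$ can be coupled to agree as soon as coordinate $1$ is selected, which proves \eqref{eq:reduction}.

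Rotations preserve length, so \eqref{eq:rep} shows that $S:=\sum_iA_{t,i}g_i^2$ has the law of $g_1^2$. Since $\E[S\mid A_t]=R_t$, Markov's inequality gives $\PP(S\le2r\mid A_t)\ge1/2$ on $\{R_t\le r\}$. Therefore $\PP(R_t\le r)\le2\PP(g_1^2\le2r)\le4\sqrt{r/\pi}\le3\sqrt r$.
\end{proof}

\section{The lower bound}

Fix $0<c<\CB$ and $\theta\in(0,1)$. Since $2c\gamma<1$, we can fix $b>2c$ and $v>\gamma$ with $vb<1$. Let $T:=b\log n$. For $\varepsilon>0$ and $x\ge0$, define
\[
 G(x):=\theta e^{-\varepsilon(\log_-x)^2},\qquad F(x):=1-G(x),\qquad \widehat F(x):=\E[F(Ux)F((1-U)x)],
\]
with $G(0)=0$. Then $F$ and $\widehat F$ are nonincreasing, and $1-\theta\le F\le1$. The function $xF'(x)$, taken to be $0$ at $x=0$, is bounded and continuous. The next lemma says that $G$ is a strict subsolution of a traveling wave equation of Fisher--KPP type.

\begin{lemma}\label{lem:sub}
There are $\varepsilon,\kappa>0$, depending only on $v$ and $\theta$, such that
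\[
 vxF'(x)+\widehat F(x)-F(x)\le-\kappa G(x)\qquad\text{for all }x\ge0.
\]
\end{lemma}

Fix these $\varepsilon$ and $\kappa$, and an integer $k\ge2/(1-vb)$. The inequality $\varepsilon L^2\ge kL-k^2/(4\varepsilon)$ gives $G(x)\le Cx^k$ for all $x\ge0$. Since $e^{vT}=n^{vb}$, it follows that
\begin{equation}\label{eq:tail}
 G(e^{v\tau}w)\le Cn^{-2}(nw)^k\qquad\text{for }w\ge0,\ 0\le\tau\le T.
\end{equation}
Our test function is
\[
 \Pi_\tau(y):=\prod_{i=1}^nF(e^{v\tau}y_i)\in(0,1].
\]

\begin{proposition}\label{prop:super}
For $0\le\tau\le T$ and every state $y$ of the energy chain, $(\partial_\tau+\mathcal L)\Pi_\tau(y)\le C/n$.
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $\Pi_0(e_1)=1-\theta$, Dynkin's formula and Proposition~\ref{prop:super} give
\[
 \E\,\Pi_T(Y_T)\le1-\theta+CT/n=1-\theta+o(1).
\]
Let $Y^*:=(g_i^2/\norm g_2^2)_i$ be the energy vector of a uniform point of the sphere. It is independent of $\norm g_2$, and $\E\norm g_2^{2k}\ge n^k$, so $\E(nY_1^*)^k\le\E g_1^{2k}\le C$. By \eqref{eq:tail},
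\[
 \E\,\Pi_T(Y^*)\ge1-n\,\E G(e^{vT}Y_1^*)\ge1-C/n.
\]
Thus the law of $X_{N_T}$ is at total variation distance at least $\theta-o(1)$ from $\sigma$. With $t_n=\ceil{cn\log n}$, this distance is at most
\[
 \E\,d_n(N_T)\le d_n(t_n)+\PP(N_T<t_n).
\]
The last probability tends to $0$, because $N_T$ is Poisson with mean $\frac b2n\log n$ and $b/2>c$. So $\liminf_nd_n(t_n)\ge\theta$. As $\theta<1$ was arbitrary, \eqref{eq:lower} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
By symmetry, assume $y_1\ge\dots\ge y_n$. Put $x_i=e^{v\tau}y_i$, and write $F_i,G_i,\widehat F_i$ for the values of the three functions at $x_i$. Then
\[
 \frac{(\partial_\tau+\mathcal L)\Pi_\tau}{\Pi_\tau}
 =\sum_j\frac{vx_jF'(x_j)}{F_j}+\frac1{n-1}\sum_{i<j}\bigg(\frac{\widehat F(x_i+x_j)}{F_iF_j}-1\bigg).
\]
Let $r_i:=\widehat F_i/F_i-1$ and $K:=2/(1-\theta)^2$. Since $\widehat F_j\ge F_j^2$, we have $r_j\ge-G_j\ge-KG_j/2$. For $i<j$, monotonicity of $\widehat F$ therefore gives
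\[
 \frac{\widehat F(x_i+x_j)}{F_iF_j}-1
 \le\frac{\widehat F_i}{F_iF_j}-1
 =r_i+\frac{\widehat F_iG_j}{F_iF_j}
 \le r_i+r_j+KG_j.
\]
Sum over pairs, and use $\frac{j-1}{n-1}\le\frac jn$, Lemma~\ref{lem:sub} and $F_j\le1$:
\[
 \frac{(\partial_\tau+\mathcal L)\Pi_\tau}{\Pi_\tau}
 \le\sum_j\bigg(\frac{vx_jF'(x_j)+\widehat F_j-F_j}{F_j}+\frac{Kj}nG_j\bigg)
 \le\sum_j\Big(\frac{Kj}n-\kappa\Big)G_j.
\]
The terms with $j\le\kappa n/K$ are nonpositive. For the other terms, $ny_j\le n/j\le K/\kappa$, so $G_j\le Cn^{-2}$ by \eqref{eq:tail}. The sum is thus at most $C/n$, and $\Pi_\tau\le1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Both sides vanish at $x=0$. For $x>0$, let $p:=2\varepsilon\log_-x\ge0$, so that
\[
 xG'(x)=pG(x),\qquad G(x)=\theta e^{-p^2/(4\varepsilon)}.
\]
For $0<w<1$ we have $\log_-(wx)\le\log_-x+\log(1/w)$, and hence
\[
 G(x)\ge G(wx)\ge G(x)\,w^pe^{-\varepsilon\log^2w}\ge G(x)\,(w^p-\varepsilon\log^2w).
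\]
With $M:=2\,\E\log^2U<\infty$, this yields
\[
 1-\widehat F(x)=\E\big[G(Ux)+G((1-U)x)-G(Ux)G((1-U)x)\big]\ge G(x)\big(m(p)-\varepsilon M-G(x)\big).
\]
Writing $h(p):=vp+m(p)-1$, we conclude that
\[
 vxF'(x)+\widehat F(x)-F(x)\le-G(x)\big[h(p)-\theta e^{-p^2/(4\varepsilon)}-\varepsilon M\big].
\]
The function $h$ is continuous, $h(0)=1$, and $h(p)\ge(v-\gamma)p$ by \eqref{eq:constant}. Choose $p_0>0$ such that $h\ge(1+\theta)/2$ on $[0,p_0]$. Treating $p\le p_0$ and $p>p_0$ separately, the bracket is at least
\[
 \kappa:=\min\Big\{\frac{1-\theta}2,\ (v-\gamma)p_0-e^{-p_0^2/(4\varepsilon)}\Big\}-\varepsilon M,
\]
which is positive for small $\varepsilon$.
\end{proof}

\section{An $\ell^p$ estimate for the centered scale vector}

From now on $p=p_*\in(2,3)$, so that $1-m(p)=\gamma p$.

\begin{proposition}\label{prop:flat}
For all $t\ge0$,
\[
 \E\norm{\xi_t}_p\le e^{-2\gamma t/n}+Cn^{1/p-1/2}e^{-t/(4n)}.
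\]
\end{proposition}

We obtain this by iterating two one-step bounds.

\begin{lemma}\label{lem:drift}
For all $t\ge0$,
\begin{align}
 \E[\norm{\xi_{t+1}}_2^2\mid A_t]&\le\Big(1-\frac1{2n}\Big)\norm{\xi_t}_2^2,\label{eq:l2}\\
 \E[\norm{\xi_{t+1}}_p\mid A_t]&\le\Big(1-\frac{2\gamma}n\Big)\norm{\xi_t}_p+Cn^{1/p-3/2}\norm{\xi_t}_2.\label{eq:lp}
\end{align}
\end{lemma}

\begin{proof}
Condition on $A_t$ and write $\xi=\xi_t$. If $\xi=0$, then $\xi_{t+1}=0$, so assume $\xi\ne0$. Let $z$ be $\xi$ with its entries at $I$ and $J$ both replaced by $B\xi_I+(1-B)\xi_J$. Then $\xi_{t+1}=z-\bar z\one$, where
\[
 \bar z:=\frac1n\sum_iz_i=\frac{(2B-1)(\xi_I-\xi_J)}n .
\]
Centering does not increase the $\ell^2$ norm. Using $\E B^2=3/8$ and $\E B(1-B)=1/8$, we get
\[
 \E\norm{\xi_{t+1}}_2^2\le\E\norm z_2^2=\norm\xi_2^2-\tfrac14\E[\xi_I^2+\xi_J^2]+\tfrac12\E[\xi_I\xi_J].
\]
Here $\E\xi_I^2=\norm\xi_2^2/n$, and $\E[\xi_I\xi_J]\le0$ because $\sum_i\xi_i=0$. This proves \eqref{eq:l2}.

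For $x\ge y\ge0$, the mean value theorem gives $(x+y)^p\le x^p+p(2x)^{p-1}y$. Hence, for all $x,y\ge0$,
\[
 (x+y)^p\le x^p+y^p+C(x^{p-1}y+xy^{p-1}).
\]
Apply this to $x=B|\xi_I|$ and $y=(1-B)|\xi_J|$, and average over $B$, $I$ and $J$. Since $2\,\E B^p=m(p)$,
\[
 \E\norm z_p^p\le\Big(1-\frac{2(1-m(p))}n\Big)\norm\xi_p^p+\frac C{n^2}\sum_i|\xi_i|^{p-1}\sum_j|\xi_j|.
\]
By H\"older's inequality, the two sums are at most $n^{1/p}\norm\xi_p^{p-1}$ and $n^{1/2}\norm\xi_2$. Thus
\[
 \E\norm z_p^p\le\norm\xi_p^p\bigg(1-\frac{2\gamma p}n+Cn^{1/p-3/2}\frac{\norm\xi_2}{\norm\xi_p}\bigg).
\]
Jensen's inequality and $(1+x)^{1/p}\le1+x/p$ now bound $\E\norm z_p$ by the right side of \eqref{eq:lp}. Finally, $\norm{\xi_{t+1}}_p\le\norm z_p+n^{1/p}|\bar z|$, and $\E|\bar z|\le2n^{-2}\norm\xi_1\le2n^{-3/2}\norm\xi_2$. This proves \eqref{eq:lp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
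We have $\norm{\xi_0}_p\le\norm{\xi_0}_2\le1$. By \eqref{eq:l2} and Jensen's inequality, $\E\norm{\xi_t}_2\le e^{-t/(4n)}$. Iterating \eqref{eq:lp} gives
\[
 \E\norm{\xi_t}_p\le e^{-2\gamma t/n}+Cn^{1/p-3/2}\sum_{l=0}^{t-1}e^{-2\gamma l/n}e^{-(t-1-l)/(4n)}.
\]
Since $2\gamma>1/4$ by Lemma~\ref{lem:constant}, the geometric sum is at most $Cne^{-t/(4n)}$.
\end{proof}

\section{From scale-vector estimates to total variation}

\begin{lemma}\label{lem:entropy}
Let $0<\delta\le1/2$. Let $u$ be a random vector in $\R^n$ with $\sum_iu_i=0$ and $\norm u_4\le\delta$, whose law is invariant under permutations of the coordinates $2,\dots,n$. Then
\[
 \norm{\E\nu_{\one+u}-\nu_\one}_{\TV}\le2\delta.
\]
\end{lemma}

\begin{proof}
We start in one dimension. Let $\varphi_a$ be the centered Gaussian density of variance $a$. For $|w|,|w'|\le1/2$, a Gaussian integral and Taylor's theorem give
\[
 \int\frac{\varphi_{1+w}\varphi_{1+w'}}{\varphi_1}=(1-ww')^{-1/2}\le1+\tfrac12ww'+(ww')^2.
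\]
Averaging over independent copies $w,w'$ of a random variable with values in $[-1/2,1/2]$, we find
\begin{equation}\label{eq:one-dim}
 D(\E\varphi_{1+w}\Vert\varphi_1)\le\chi^2(\E\varphi_{1+w}\Vert\varphi_1)\le\tfrac12(\E w)^2+(\E w^2)^2\le(\E w)^2+\E w^4.
\end{equation}

Let $Z_i:=\sqrt{1+u_i}\,g_i$, so that $Z$ has law $\E\nu_{\one+u}$. Let $\mathcal F_i$ be generated by $(u_j,g_j)_{j<i}$, and put $\mu_i:=\E[u_i\mid\mathcal F_i]$. The variables $Z_1,\dots,Z_{i-1}$ are $\mathcal F_i$-measurable, and $Z_i$ has conditional density $\E[\varphi_{1+u_i}\mid\mathcal F_i]$ given $\mathcal F_i$. By the chain rule, convexity and \eqref{eq:one-dim},
\begin{equation}\label{eq:chain}
 D(\E\nu_{\one+u}\Vert\nu_\one)\le\sum_{i=1}^n\E\,D\big(\E[\varphi_{1+u_i}\mid\mathcal F_i]\,\big\Vert\,\varphi_1\big)\le\sum_{i=1}^n\E\mu_i^2+\delta^4.
\end{equation}

Clearly $\mu_1^2\le\delta^2$. For $i\ge2$, let $k=n-i+1$. By exchangeability, $\mu_i$ is also the conditional mean of $(u_i+\dots+u_n)/k$ given $\mathcal F_i$. Hence
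\[
 \E\mu_i^2\le\E\Big(\frac{u_i+\dots+u_n}k\Big)^2=\frac1k\E u_2^2+\frac{k-1}k\E[u_2u_3].
\]
Exchangeability and the two constraints on $u$ also give
\[
 \E u_2^2\le(\E u_2^4)^{1/2}\le\frac{\delta^2}{\sqrt{n-1}},\qquad
 (n-1)(n-2)\E[u_2u_3]\le\E(u_2+\dots+u_n)^2=\E u_1^2\le\delta^2.
\]
Since $\sum_{k=1}^{n-1}1/k\le2\sqrt{n-1}$, we obtain $\sum_{i\ge2}\E\mu_i^2\le2\delta^2+\delta^2/(n-2)\le3\delta^2$. So \eqref{eq:chain} is at most $5\delta^2$, and Pinsker's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Since $d_n$ is nonincreasing, it suffices to prove \eqref{eq:window}. Fix $s\ge0$, and set $\delta:=e^{-\gamma s/2}$ and $t:=\ceil{\CB n\log n+sn}$. We may assume $\delta\le1/2$, as \eqref{eq:window} is trivial otherwise. By Proposition~\ref{prop:flat},
\[
 n\,\E\norm{\xi_t}_p\le e^{-2\gamma s}+Cn^{1/p+1/2-\CB/4}=\delta^4+o(1),
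\]
where the exponent of $n$ is negative by Lemma~\ref{lem:constant}. Recall that $u_t=n\xi_t/R_t$, and note that $\norm{\xi_t}_4\le\norm{\xi_t}_p$. By \eqref{eq:R} and Markov's inequality,
\[
 \PP(\norm{u_t}_4>\delta)\le\PP(R_t\le\delta^2)+\PP(n\norm{\xi_t}_p>\delta^3)\le4\delta+o(1).
\]
Let $u:=u_t$ if $\norm{u_t}_4\le\delta$, and $u:=0$ otherwise. Because $A_0=e_1$, the law of $u$ is invariant under permutations of the coordinates $2,\dots,n$, so Lemma~\ref{lem:entropy} applies to $u$. Together with \eqref{eq:reduction}, it gives
\[
 d_n(t)\le(1-2/n)^t+\PP(u\ne u_t)+\norm{\E\nu_{\one+u}-\nu_\one}_{\TV}\le6\delta+o(1).\qedhere
\]
\end{proof}

\end{document}
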